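\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\Lat}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Left}{\operatorname{Left}}
\newcommand{\Right}{\operatorname{Right}}
\newcommand{\Camb}{\operatorname{Camb}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Fac}{\operatorname{Fac}}
\newcommand{\op}{\mathrm{op}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Linear Intervals in the Framing and the $m$-Cambrian\\ Lattices and in the Posets of Tilting Modules}
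\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We enumerate the linear intervals of each height in an arbitrary framing lattice, through a bijection with integer flows.
The answer is a sum of Kostant partition functions of the underlying graph, so it does not depend on the framing.
This proves a conjecture of von Bell and Ceballos and extends the known results on the alt-Tamari and the alt $\nu$-Tamari lattices.
By a second method, we prove that the number of linear intervals of each height in the $m$-Cambrian lattice of any finite Coxeter group does not depend on the Coxeter element.
The same holds for the poset of tilting modules of a Dynkin quiver when the orientation varies.
\end{abstract}

\tableofcontents

\section*{Introduction}

An interval of a poset is \emph{linear} when any two of its elements are comparable. It has \emph{height} $k$ when it consists of $k+1$ elements.

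Following a suggestion of Chapoton, Chenevière \cite{cheneviere} counted these intervals in the Tamari lattice, in the Dyck lattice and in the alt-Tamari posets that lie between them.
In size $n$, each of these posets has $\binom{2n-1}{n+1}$ linear intervals of height $1$ and $2\binom{2n-k}{n+1}$ of height $k\geq 2$.
Ceballos and Chenevière \cite{ceballos-cheneviere} then proved that, for a fixed path $\nu$, all the alt $\nu$-Tamari lattices have the same number of linear intervals of each height.
The thesis \cite{thesis} is a general reference on the subject.
More recently, La \cite{la} built other families with this property by local modifications of certain distributive lattices.

The alt $\nu$-Tamari lattices belong to a much larger class.
To an acyclic graph $G$ with a framing $F$, Danilov, Karzanov and Koshevoy \cite{dkk} associated a triangulation of the flow polytope of $G$.
Von Bell and Ceballos \cite{bell-ceballos} showed that its dual graph is the Hasse diagram of a lattice, the \emph{framing lattice} $\Lat(G,F)$.
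Further examples are the weak order on permutations, the Cambrian lattices of type $A$, the permutree lattices, and the cross-Tamari, Grassmann--Tamari and grid-Tamari lattices.
They conjectured that the number of linear intervals of each height in $\Lat(G,F)$ never depends on $F$.
We prove this conjecture bijectively and we compute these numbers.

It was also observed in \cite{cheneviere} that the Cambrian lattices \cite{reading} and the posets of tilting modules of type $A$ appear to give the same numbers as the Tamari lattice.
The other types and the $m$-Cambrian lattices \cite{cataland} were proposed there for further study.
We prove that in all these families the numbers are independent of the orientation of the diagram.
The argument starts from the flip-flop decompositions of Ladkani \cite{ladkani1,ladkani2} and is uniform in the type and in $m$. It does not provide closed formulas for general types.

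\medskip
Section~\ref{sec:def} collects the material that we need on framing lattices and attaches a word to each vertex of a maximal clique.
In Section~\ref{sec:framing}, we use these words to define left and right intervals, on the model of \cite{cheneviere,ceballos-cheneviere}.
We show that there are no other nontrivial linear intervals, and we encode them by flows.

To state the result, let $G$ be a finite acyclic directed multigraph with a unique source and a unique sink. Its other vertices are called \emph{inner}.
For an inner vertex $v$, let $\In(v)$ and $\Out(v)$ be its sets of incoming and outgoing edges, and put $i_v=|\In(v)|-1$ and $o_v=|\Out(v)|-1$.
These numbers form vectors $\mathbf i$ and $\mathbf o$ indexed by the inner vertices, and $\mathbf e_v$ denotes a unit vector.
For an integer vector $\mathbf a$, an \emph{$\mathbf a$-flow} is a function $f$ from the edges to the nonnegative integers which vanishes on the edges leaving the source and satisfies
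\[
\sum_{e\in\Out(v)}f(e)-\sum_{e\in\In(v)}f(e)=a_v \qquad\text{for every inner vertex } v.
\]
The number $K_G(\mathbf a)$ of $\mathbf a$-flows is a value of the Kostant partition function of $G$.
With $G^{\op}$ the graph obtained by reversing all edges, set
\[
\Right_k(G)=\sum_v o_v\,K_G(\mathbf i-k\mathbf e_v),\qquad
\Left_k(G)=\sum_v i_v\,K_{G^{\op}}(\mathbf o-k\mathbf e_v).
\]

\begin{theorem}\label{thm:framing}
For every framing $F$ of $G$, the lattice $\Lat(G,F)$ has exactly:
\begin{itemize}
\item $K_G(\mathbf i)$ linear intervals of height $0$,
\item $\Left_1(G)=\Right_1(G)$ linear intervals of height $1$,
\item $\Left_k(G)+\Right_k(G)$ linear intervals of height $k$, for every $k\geq 2$.
\end{itemize}
In particular, these numbers do not depend on $F$.
\end{theorem}

The first item is the known volume formula of Postnikov and Stanley, see \cite{mms}.
Section~\ref{sec:cambrian} can be read independently and proves our second result.

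\begin{theorem}\label{thm:cambrian}
Let $k\geq 0$.
\begin{itemize}
\item For every finite Coxeter group $W$ and every $m\geq1$, the number of linear intervals of height $k$ in the $m$-Cambrian lattice $\Camb^{(m)}(W,c)$ does not depend on the standard Coxeter element $c$.
\item For every Dynkin diagram of type $A$, $D$ or $E$, the number of linear intervals of height $k$ in the poset of tilting modules of an orientation of the diagram does not depend on the orientation.
\end{itemize}
\end{theorem}

\section{Definitions and first properties}\label{sec:def}

\subsection{Linear intervals}

All posets are finite. We write $x\triangleleft y$ for a covering relation, and $\ell_k(L)$ for the number of linear intervals of height $k$ in $L$.
This number is the same for $L$ and for its dual.
Every subinterval of a linear interval is linear.
As noted in \cite{cheneviere}, a product of two intervals is linear exactly when one factor is linear and the other is a single element. Hence
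\begin{equation}\label{eq:product}
\ell_k(L\times L')=\ell_k(L)\,\ell_0(L')+\ell_0(L)\,\ell_k(L')\qquad (k\geq1).
\end{equation}

\subsection{Framed graphs and cliques}

Let $G=(V,E)$ be as in the introduction.
A \emph{route} is a directed path from the source to the sink.
A \emph{prefix} at $v$ is a path from the source to $v$, and a \emph{suffix} at $v$ is a path from $v$ to the sink.
A route $R$ through $v$ is the concatenation of a prefix $Rv$ and a suffix $vR$.

A \emph{framing} $F$ is a choice of total orders on $\In(v)$ and on $\Out(v)$ for every inner vertex $v$.
It induces a total order on the prefixes at $v$: follow two prefixes backwards from $v$ and compare the first edges at which they differ.
Suffixes at $v$ are ordered in the same way, by following them forwards.
We compare routes through $v$ by the product of these two orders, which we call the \emph{order at $v$}.

A route $R$ is \emph{clockwise} from a route $R'$ at a common inner vertex $v$ if $Rv<R'v$ and $vR>vR'$.
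Two routes \emph{cross} at $v$ if one is clockwise from the other at $v$, that is, if they are incomparable at $v$.
A \emph{clique} is a set of routes no two of which cross at any vertex.

\begin{remark}\label{rem:local}
Suppose that $R$ and $R'$ cross at $x$, and let $\sigma$ be their longest common subpath containing $x$, possibly a single vertex.
The crossing depends only on the edges by which the two routes enter and leave $\sigma$, and it takes place at every vertex of $\sigma$.
We say that they cross \emph{along} $\sigma$.
If $v$ is a vertex of $R$ outside $\sigma$, then $\sigma$ and the two adjacent edges of $R$ lie in $Rv$ or in $vR$.
The crossing persists when $R$ is replaced by any route with the prefix $Rv$ in the first case, or with the suffix $vR$ in the second.
\end{remark}

Put $N=|E|-|V|+2$. The flow polytope of $G$ is the convex hull of the indicator vectors of the routes, and it has dimension $N-1$.
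By \cite{dkk}, the maximal cliques are the vertex sets of the maximal simplices of a triangulation of this polytope.
A clique that misses an edge of $G$ lies in a proper face. We therefore have:
\begin{itemize}
\item[(T1)] A clique is maximal if and only if it has $N$ routes, and then it uses every edge.
\item[(T2)] A clique with $N-1$ routes lies in at most two maximal cliques. If it lies in two, then it uses every edge.
\end{itemize}

\begin{lemma}\label{lem:gluing}
Let $C$ be a clique and $v$ an inner vertex. Let $\mathcal P$ and $\mathcal S$ be the sets of prefixes and of suffixes at $v$ of the routes of $C$.
If the routes of $C$ through $v$ are replaced by any chain of $\mathcal P\times\mathcal S$, the result is a clique.
\end{lemma}

\begin{proof}
Suppose that two routes of the new set cross along $\sigma$. Since the routes through $v$ form a chain, $\sigma$ avoids $v$.
By Remark~\ref{rem:local}, each of the two routes that passes through $v$ can be replaced by a route of $C$ without destroying the crossing. This is impossible since $C$ is a clique.
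\end{proof}

If $C$ is maximal, its routes through $v$ thus form a maximal chain of the grid $\mathcal P\times\mathcal S$.
Reading this chain upwards, write $u$ for each step that changes the prefix and $d$ for each step that changes the suffix.
We obtain the \emph{word of $C$ at $v$}, denoted $w_v(C)$.
By Lemma~\ref{lem:gluing} and (T1), \emph{every rearrangement of the letters of $w_v(C)$ defines a maximal clique}, which has the same sets $\mathcal P$ and $\mathcal S$ and the same routes avoiding $v$.
This is what we mean by modifying the word at $v$. A subword always consists of consecutive letters.

\subsection{Rotations and framing lattices}

A \emph{rotation} $C\to D$ is a pair of maximal cliques such that $D=(C\setminus\{R\})\cup\{R'\}$, where $R$ is clockwise from $R'$ at some vertex.
Two distinct maximal cliques with $N-1$ common routes are always related by a rotation, since their union is not a clique.
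The \emph{framing lattice} $\Lat(G,F)$ is the set of maximal cliques, ordered by the reflexive and transitive closure of rotations \cite{bell-ceballos}.

Changing a subword $du$ of $w_v(C)$ into $ud$ is a rotation.
The next lemma gives the converse.
Both lemmas of this subsection go back to \cite{bell-ceballos}, and we include proofs in the form that we need.

\begin{lemma}\label{lem:rotation}
Let $C\to D$ be a rotation that replaces $R=PS'$ by $R'=P'S$, where $P<P'$ are prefixes and $S<S'$ are suffixes at $v$.
Then the routes $R^-=PS$ and $R^+=P'S'$ belong to $C\cap D$.
At $v$, the routes $R^-,R,R^+$ are consecutive in $C$ and the routes $R^-,R',R^+$ are consecutive in $D$.
Moreover, $R$ and $R'$ cross along only one path.
\end{lemma}

\begin{proof}
By (T2), some route of $C\cap D$ passes through $v$.
Every such route is comparable with $R$ and $R'$ at $v$, so it is at most $PS$ or at least $P'S'$.
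By symmetry, assume that the first case occurs, and take the largest such route.
It immediately precedes $R$ in $C$ and $R'$ in $D$.
It must then share its prefix with $R$ and its suffix with $R'$, so it is $R^-$.

The route $R^+$ crosses no route of $C$ at $v$.
Suppose that it crosses $Q\in C$ along a path avoiding $v$.
If this path comes after $v$, then $R$ crosses $Q$, which is false.
If it comes before $v$, then $R'$ crosses $Q$ along it. This forces $Q=R$, and then $R'$ crosses $R^-$, which is false too.
Hence $R^+\in C$, and the assertion on consecutive routes follows.
Finally, a crossing of $R$ and $R'$ along a path avoiding $v$ would give a crossing of $R^-$ and $R^+$.
\end{proof}

We call the path along which $R$ and $R'$ cross the \emph{segment} of the rotation, and $R^-,R^+$ its \emph{companions}.
The companions do not depend on the choice of $v$ in the segment, and at each such $v$ the rotation changes a subword $du$ into $ud$.
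The first vertex of the segment is the vertex where the longest common final part of $R$ and $R^+$ begins. The same is true for the pair $R^-,R'$.

\begin{lemma}\label{lem:monotone}
If $C\leq D$, then no route of $D$ is clockwise from a route of $C$.
Moreover, every element of $[C,D]$ contains $C\cap D$.
\end{lemma}

\begin{proof}
Consider a rotation with the notation of Lemma~\ref{lem:rotation}, and a route $Q$ that is clockwise from $R$ at $x$.
If $x$ is weakly before $v$ on $R$, then $R^-$ has the same prefix as $R$ at $x$ and a smaller suffix, so $Q$ is clockwise from $R^-$.
Otherwise, $R^+$ has the same suffix as $R$ at $x$ and a larger prefix, so $Q$ is clockwise from $R^+$.
The property of being clockwise from some route of the clique is thus preserved by rotations.
No route of $D$ has this property for $D$, and the first claim follows.

Now let $C'\in[C,D]$. By the first claim applied to $C\leq C'$ and to $C'\leq D$, a route of $C\cap D$ crosses no route of $C'$. It therefore belongs to $C'$.
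\end{proof}

\begin{remark}\label{rem:symmetry}
We will use two symmetries.
\emph{Duality} reverses all the orders of the framing. It reverses the order of the lattice and reads each word backwards.
The \emph{mirror symmetry} reverses all the edges as well as all the orders. It preserves the order of the lattice, reads each word backwards and exchanges $u$ and $d$.
Both exchange the two companions of a rotation.
\end{remark}

\section{Linear intervals in the framing lattices}\label{sec:framing}

\subsection{Structure of linear intervals}

\begin{definition}
Let $k\geq1$ and let $v$ be an inner vertex.
An interval $[C,D]$ is a \emph{left interval} at $v$ if $D$ is obtained by changing a subword $d^ku$ of $w_v(C)$ into $ud^k$.
It is a \emph{right interval} at $v$ if $D$ is obtained by changing a subword $du^k$ of $w_v(C)$ into $u^kd$.
\end{definition}

Duality preserves each of the two kinds and the mirror symmetry exchanges them.

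\begin{proposition}\label{prop:linear}
Left and right intervals are linear of height $k$. In particular, the covering relations are the rotations.
\end{proposition}

\begin{proof}
It is enough to treat a left interval.
Let $PS_0,\dots,PS_k,P'S_k$ be the consecutive routes of $C$ at $v$ that form the subword $d^ku$.
In $D$ they are replaced by $PS_0,P'S_0,\dots,P'S_k$.
Let $C_1$ be obtained from $C$ by moving the letter $u$ one step to the left.
By induction on $k$, it suffices to show that every rotation $C\to C'$ with $C'\leq D$ has $C'=C_1$.

By Lemma~\ref{lem:monotone}, this rotation removes a route $R=PS_j$ with $1\leq j\leq k$.
If $j=k$, then $C'=C_1$ by (T2).
Suppose that $j<k$, so that $R$ is the only route of $C$ ending with $S_j$.
Let $R'$ be the new route and $x$ a vertex of the segment.
The companion $R^+$ has the suffix $xR$ but does not end with $S_j$.
Hence $x$ comes strictly after $v$, and the edge of $R$ that decides the comparison $Rx<R^+x$ belongs to $S_j$.
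The route $Q=P'S_j$ of $D$ therefore satisfies
\[
Qx<R^+x=R'x\qquad\text{and}\qquad xQ=xR>xR'.
\]
So $Q$ is clockwise from $R'\in C'$, which contradicts Lemma~\ref{lem:monotone}.
\end{proof}

The following lemma provides all the nonlinear intervals that we need.

\begin{lemma}\label{lem:notlinear}
Let $C_0\triangleleft C_1$ be a rotation that adds the route $X$. Let $Y\in C_0\cap C_1$ and $H=C_1\setminus\{X,Y\}$.
Suppose that, at some inner vertex $y$, there are prefixes $P<P'$ and suffixes $S<S'$ such that $Y=PS'$, the routes $PS$ and $P'S'$ belong to $H$, and no route of $H$ lies strictly between these two at $y$.
If $D\geq C_1$ contains $H$ and $P'S$, then $[C_0,D]$ is not linear.
\end{lemma}

\begin{proof}
The clique $C_0$ consists of $H$, $Y$ and one more route.
So the subword of $w_y(C_0)$ that leads from $PS$ to $P'S'$ is $du$, $ddu$ or $duu$.
Change it into $ud$, $udd$ or $uud$ respectively, and call the result $D'$. This clique contains $H$ and $P'S$.
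By Proposition~\ref{prop:linear}, the interval $[C_0,D']$ is linear, and its first rotation removes $Y$.
Since $C_1$ covers $C_0$ and contains $Y$, we have $C_1\not\leq D'$. It follows that $D\not\leq D'$.

The route $P'S$ crosses $Y$, so it is not in $H$.
Thus $D$ and $D'$ are distinct and share $N-1$ routes.
They are related by a rotation, which must be $D'\triangleleft D$.
Hence $[C_0,D]$ contains two different upper covers of $C_0$.
\end{proof}

\begin{lemma}\label{lem:heighttwo}
Let $C_0\triangleleft C_1\triangleleft C_2$ form a linear interval. Then one of the following holds.
\begin{itemize}
\item The two segments have the same first vertex, and $[C_0,C_2]$ is a left interval at this vertex.
\item The two segments have the same last vertex, and $[C_0,C_2]$ is a right interval at this vertex.
\end{itemize}
Moreover, $[C_0,C_2]$ is not both a left and a right interval.
\end{lemma}

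\begin{proof}
Let $X$ be the route added by the first rotation and $Y$ the route removed by the second. They are distinct by (T2).
Denote the companions of the two rotations by $X^\pm$ and $Y^\pm$, and choose vertices $x$ and $y$ in their respective segments.
If $X\notin\{Y^-,Y^+\}$, then Lemma~\ref{lem:notlinear} applies with $D=C_2$ and gives a contradiction.
Hence $X\in\{Y^-,Y^+\}$, and by duality $Y\in\{X^-,X^+\}$.

\smallskip
\underline{Case 1}: $X=Y^-$ and $Y=X^-$.
The routes $X$ and $Y$ have the same prefix at $y$ and the same suffix at $x$.
So $y$ comes before $x$, and the two routes first separate strictly before $x$.
The route $X^+$ agrees with $X$ up to $x$ and has a larger suffix there.
Therefore $yX<yX^+<yY$, and $X^+\in C_1$ lies strictly between $Y^-$ and $Y$ at $y$. This contradicts Lemma~\ref{lem:rotation}.
The mirror symmetry excludes the case $X=Y^+$, $Y=X^+$ as well.

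\smallskip
\underline{Case 2}: $X=Y^+$ and $Y=X^-$.
Both segments start at the vertex $a$ where the longest common final part of $X$ and $Y$ begins.
At $a$, the routes $Y^-,Y,X,X^+$ are consecutive in $C_1$ and form a subword $dud$.
This subword reads $ddu$ in $C_0$ and $udd$ in $C_2$, which gives the first alternative.
The remaining case $X=Y^-$, $Y=X^+$ is the mirror image and gives the second one.

\smallskip
Finally, $Y=X^-$ in every left interval of height $2$, whereas $Y=X^+$ in every right one.
\end{proof}

\begin{proposition}\label{prop:structure}
A linear interval of height $k\geq2$ is a left or a right interval, and not both.
Let $\sigma$ be the segment of its first rotation.
In the first case it is a left interval at the first vertex of $\sigma$, and in the second case it is a right interval at the last vertex of $\sigma$.
\end{proposition}

\begin{proof}
We first show that all its subintervals of height $2$ are of the same kind.
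Otherwise, up to duality, it has four consecutive elements $C_0,C_1,C_2,C_3$ such that $[C_0,C_2]$ is left and $[C_1,C_3]$ is right.
Define $X$ and $Y$ as in the previous proof, so that $X=Y^+$.
Let $y$ be a vertex at which $[C_1,C_3]$ is a right interval.
The corresponding subword $duu$ of $w_y(C_1)$ is formed by routes $Y^-,Y,X,Q$, and we can write $Y^-=PS$, $Y=PS'$ and $Q=P'S'$.
The clique $C_3$ contains $P'S$ and all routes of $C_1$ other than $X$ and $Y$.
By Lemma~\ref{lem:notlinear}, $[C_0,C_3]$ is not linear, a contradiction.

Suppose that all subintervals of height $2$ are left.
By Lemma~\ref{lem:heighttwo}, all $k$ segments have the same first vertex, and any two consecutive rotations move the same letter $u$ of the word at this vertex.
Together they change $d^ku$ into $ud^k$.
The other case is symmetric. The two cases exclude each other because they do so in height $2$.
\end{proof}

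\subsection{Combinatorial description of linear intervals}

We now encode the right intervals, in two steps.
For an inner vertex $v$ and $k\geq0$, let $\mathcal C(v,k)$ be the set of maximal cliques whose word at $v$ ends with $u^k$.

\begin{proposition}\label{prop:slide}
For $k\geq1$, the right intervals of height $k$ are in bijection with the triples $(v,j,C)$, where $v$ is an inner vertex, $1\leq j\leq o_v$ and $C\in\mathcal C(v,k)$.
\end{proposition}

\begin{proof}
Call a letter $d$ of a word at $v$ \emph{proper} if the two routes that it joins leave $v$ by different edges.
Suffixes are ordered first by their initial edge, and a maximal clique uses every edge.
So each word at $v$ has exactly $o_v$ proper letters.

In a right interval at $v$, the moving letter $d$ is proper if and only if $v$ is the last vertex of the segment of the first rotation.
Every right interval is a right interval at that vertex, by Lemma~\ref{lem:rotation} if $k=1$ and by Proposition~\ref{prop:structure} if $k\geq2$.
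Hence the right intervals of height $k$ correspond bijectively to the triples $(v,j,C')$ such that the $j$-th proper letter of $w_v(C')$ is followed by $u^k$. Here $C'$ is the bottom element.

Move these $k$ letters $u$ to the end of the word at $v$. We obtain a clique $C\in\mathcal C(v,k)$.
The suffixes at $v$ are unchanged, so the same letters $d$ are proper.
The inverse operation moves the last $k$ letters to just after the $j$-th proper letter.
\end{proof}

For $k=0$, the next bijection is that of Mészáros, Morales and Striker \cite{mms}.
We extend it by allowing $k$ paths to stop at $v$.

\begin{proposition}\label{prop:flows}
For $k\geq0$, the set $\mathcal C(v,k)$ is in bijection with the set of $(\mathbf i-k\mathbf e_v)$-flows on $G$.
\end{proposition}

\begin{proof}
Consider a set $\T$ of paths starting at the source, closed under taking initial parts, that contains all edges leaving the source and more than $k$ paths ending at $v$.
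Call the $k$ largest paths ending at $v$ \emph{stopped}.
For an inner vertex $x$, let $\T_x$ be the set of paths of $\T$ that end at $x$ and are not stopped.
We call $\T$ a \emph{system} if, for every inner $x$, the pairs $(P,e)$ with $e\in\Out(x)$ and $Pe\in\T$ form a maximal chain of $\T_x\times\Out(x)$.
Such a chain has $|\T_x|+o_x$ elements.
We put both sets of the statement in bijection with systems.

\smallskip
\emph{Systems and flows.}
Given a system, let $f(e)+1$ be the number of its paths whose last edge is $e$.
Then $f$ is nonnegative, it vanishes on the edges leaving the source, and
\[
\sum_{e\in\Out(x)}f(e)=|\T_x|-1=\sum_{e\in\In(x)}f(e)+i_x-k\delta_{x,v}.
\]
So $f$ is an $(\mathbf i-k\mathbf e_v)$-flow.
The maximal chains of $\T_x\times\Out(x)$ correspond bijectively to the families of nonnegative integers $(f(e))_{e\in\Out(x)}$ with sum $|\T_x|-1$.
Treating the vertices in a topological order, we thus recover a unique system from any such flow.
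The displayed equation ensures that more than $k$ paths arrive at $v$.

\smallskip
\emph{From systems to cliques.}
Extending the paths at $x$ increases the number of maximal paths by $o_x$.
If $r$ edges leave the source, a system therefore has $r+\sum_x o_x=N$ maximal paths.
These are $N-k$ routes and the stopped paths $P_1<\dots<P_k$.

Two paths of $\T$ cannot enter a common subpath in one order and leave it in the opposite order, since this would give two incomparable pairs $(P,e)$ at its last vertex.
In particular, the routes of $\T$ form a clique.
Some of them pass through $v$, because $\T_v$ is not empty. Let $P_0S$ be the largest one at $v$, and add the routes $P_1S,\dots,P_kS$ to the clique.

The routes through $v$ still form a chain at $v$.
A new route has no crossing before $v$, by the observation above applied to $P_j\in\T$.
A crossing after $v$ would persist after replacing the new routes by $P_0S$, which is impossible.
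We have obtained a clique with $N$ routes, and it belongs to $\mathcal C(v,k)$.

\smallskip
\emph{From cliques to systems.}
Let $C\in\mathcal C(v,k)$, and let $P_0S<\dots<P_kS$ be its last $k+1$ routes at $v$.
Replace $P_jS$ by $P_j$ for $1\leq j\leq k$, and let $\T$ consist of all initial parts of the resulting paths.
For $j\geq1$, no other route of $C$ has the prefix $P_j$.
So $\T$ has $N$ maximal paths, and those that are not routes are exactly its stopped paths.
Since $P_0S$ is kept, $\T$ uses every edge and no $\T_x$ is empty.

As $C$ is a clique, the pairs $(P,e)$ at an inner vertex $x$ form a chain of $\T_x\times\Out(x)$.
Its size is $|\T_x|+o'_x$ for some $o'_x\leq o_x$.
Counting maximal paths gives $r+\sum_x o'_x=N$, so $o'_x=o_x$ for all $x$ and $\T$ is a system.
The largest route of $\T$ at $v$ is $P_0S$, so the last two constructions are inverse to each other.
\end{proof}

\subsection{Counting of linear intervals}

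\begin{proof}[Proof of Theorem~\ref{thm:framing}]
If $G$ has no inner vertex, the lattice has one element and the result is clear.
Otherwise, Proposition~\ref{prop:flows} with $k=0$ gives the number of elements.
For $k\geq1$, Propositions~\ref{prop:slide} and~\ref{prop:flows} put the right intervals of height $k$ in bijection with the triples $(v,j,f)$, where $1\leq j\leq o_v$ and $f$ is an $(\mathbf i-k\mathbf e_v)$-flow.
There are $\Right_k(G)$ such triples.
By the mirror symmetry, there are $\Right_k(G^{\op})=\Left_k(G)$ left intervals of height $k$.
For $k=1$, each of the two families is the set of all covering relations.
For $k\geq2$, they partition the linear intervals of height $k$, by Propositions~\ref{prop:linear} and~\ref{prop:structure}.
\end{proof}

The set of triples $(v,j,f)$ does not involve the framing.
For any two framings of $G$, we therefore have an explicit bijection between linear intervals that preserves the height and the kind.

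\begin{example}
Take the path $0\to1\to\dots\to n$ and add edges $0\to j$ and $j\to n$ for $0<j<n$.
Up to contracting edges without affecting the routes, this is the caracol graph, whose framing lattices include the alt-Tamari lattices of size $n$ and the Cambrian lattices of type $A_{n-1}$ \cite{bell-ceballos}.
Here $\mathbf i=\mathbf o=(1,\dots,1)$ and $G\cong G^{\op}$.

A flow is determined by its values $g_j$ on the added edges $j\to n$.
The $\mathbf i$-flows correspond to the Dyck paths $ud^{g_1}\cdots ud^{g_{n-1}}ud\cdots d$ of size $n$.
Adding $k$ to $g_v$ identifies the $(\mathbf i-k\mathbf e_v)$-flows with the $\mathbf i$-flows such that $g_v\geq k$.
So $\Left_k(G)=\Right_k(G)$ counts Dyck paths with a marked subword $d^ku$, and we find again the numbers $\binom{2n-k}{n+1}$ of \cite{cheneviere}.
\end{example}

\begin{example}\label{ex:multi}
Let $G$ have vertices $0,\dots,n$, with $m_j+1$ parallel edges from $j-1$ to $j$.
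Put $M_j=m_1+\dots+m_j$, $M=M_n$ and $\mu=M!/(m_1!\cdots m_n!)$.
We have $i_v=m_v$ and $o_v=m_{v+1}$.
An $(\mathbf i-k\mathbf e_v)$-flow sends a total of $M_j$ from $j$ to $j+1$ if $j<v$, and $M_j-k$ if $j\geq v$.
There is no such flow if $M_v<k$, and otherwise
\[
K_G(\mathbf i-k\mathbf e_v)=\prod_{j=1}^{v-1}\binom{M_{j+1}}{m_{j+1}}\prod_{j=v}^{n-1}\binom{M_{j+1}-k}{m_{j+1}}
=\mu\binom{M_v}{k}\binom{M}{k}^{-1}.
\]
For every framing and every $2\leq k\leq M$, we obtain
\[
\ell_k(\Lat(G,F))=\mu\binom Mk^{-1}\sum_{j=1}^n m_j\left[\binom{M_{j-1}}{k}+\binom{M-M_j}{k}\right].
\]
When all $m_j$ equal $1$, this is $2\,n!\,(n-k)/(k+1)$, and one of these lattices is the weak order on $\mathfrak S_n$.
\end{example}

\section{Linear intervals in the \texorpdfstring{$m$}{m}-Cambrian lattices and in the posets of tilting modules}\label{sec:cambrian}

We isolate two properties that force a family of lattices to have the same numbers of linear intervals. We then check them for both families of Theorem~\ref{thm:cambrian}.

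\subsection{Definition of reflecting families}

A \emph{prime ideal} of a lattice is a nonempty proper lower set that is closed under joins and whose complement is closed under meets.
Its complement is a \emph{prime filter}.

Let $\Gamma$ be a tree with at least two vertices.
For an orientation $\Omega$ of $\Gamma$, let $\Omega^{\op}$ be the opposite orientation.
If $s$ is a source of $\Omega$, the \emph{reflection} $s\Omega$ is obtained by reversing the edges at $s$.
Any other source of $\Omega$ is not adjacent to $s$, so it is still a source of $s\Omega$.

\begin{definition}
A \emph{reflecting family} on $\Gamma$ consists of a lattice $L_\Omega$ for each orientation $\Omega$, with a prime ideal $A_\Omega(s)$ for each source $s$ and a prime filter $B_\Omega(s)$ for each sink $s$, subject to two conditions.
\begin{itemize}
\item[(R1)] There is an anti-isomorphism $L_\Omega\to L_{\Omega^{\op}}$ that maps $B_\Omega(s)$ onto $A_{\Omega^{\op}}(s)$ for every sink $s$.
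\item[(R2)] For every source $s$, there is a bijection $\varphi_s\colon L_\Omega\to L_{s\Omega}$ that restricts to a poset isomorphism $A_\Omega(s)\to B_{s\Omega}(s)$ and to a poset isomorphism between their complements. It maps $A_\Omega(t)$ onto $A_{s\Omega}(t)$ for every other source $t$ of $\Omega$.
\end{itemize}
\end{definition}

The first sentence of (R2) is modelled on the flip-flops of \cite{ladkani1,ladkani2}.
It matches the intervals that stay within one of the two parts. We have to control those that go from one part to the other.

\subsection{Structure and counting of linear intervals}

We say that an interval $[x,y]$ \emph{leaves} a lower set $I$ if $x\in I$ and $y\notin I$.

\begin{lemma}\label{lem:primes}
Let $I$ and $J$ be prime ideals of a lattice, neither of which contains the other. Then no linear interval leaves both.
\end{lemma}

\begin{proof}
Suppose that $[x,y]$ leaves both, and take $p\in I\setminus J$ and $q\in J\setminus I$.
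Then $x\vee(p\wedge y)\in I\setminus J$ and $x\vee(q\wedge y)\in J\setminus I$.
These are two incomparable elements of $[x,y]$.
\end{proof}

The following lemma is standard.

\begin{lemma}\label{lem:orientations}
Let $s$ be a vertex of $\Gamma$. Reflections at sources other than $s$ lead from any orientation to the one in which all edges point away from $s$.
\end{lemma}

\begin{proof}
Perform such reflections as long as possible.
Between two reflections at a vertex, there is one at each of its neighbours.
So a vertex at distance $r$ from $s$ is used at most $r$ times, and the process ends.
Then $s$ is the only source, and on a tree this determines the orientation.
\end{proof}

\begin{proposition}\label{prop:reflecting}
In a reflecting family, $\ell_k(L_\Omega)$ does not depend on $\Omega$.
\end{proposition}

\begin{proof}
Fix $k$. For a source $s$ of $\Omega$, let $a(\Omega,s)$ be the number of linear intervals of height $k$ in $L_\Omega$ that leave $A_\Omega(s)$.
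An interval that does not leave $A_\Omega(s)$ is contained in it or in its complement.
So $\varphi_s$ matches these intervals, isomorphically, with the intervals of $L_{s\Omega}$ that do not leave the complement of $B_{s\Omega}(s)$.
Counting the remaining linear intervals of $L_{s\Omega}$ with (R1), we get
\begin{equation}\label{eq:difference}
\ell_k(L_\Omega)-\ell_k(L_{s\Omega})=a(\Omega,s)-a\bigl((s\Omega)^{\op},s\bigr).
\end{equation}

Let $t\neq s$ be another source of $\Omega$. We claim that $a(\Omega,s)=a(t\Omega,s)$.
Identify the underlying sets of $L_\Omega$ and $L_{t\Omega}$ through $\varphi_t$, and put
\[
I=A_\Omega(s)=A_{t\Omega}(s),\qquad J=A_\Omega(t)=B_{t\Omega}(t).
\]
The minimum of $L_\Omega$ lies in $I\cap J$ and its maximum lies outside $I\cup J$.
The minimum of $L_{t\Omega}$ lies in $I\setminus J$ and its maximum lies in $J\setminus I$.
Hence Lemma~\ref{lem:primes} applies to $I$ and $J$ in $L_\Omega$, and to $I$ and the complement of $J$ in $L_{t\Omega}$.
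In either lattice, a linear interval that leaves $I$ is thus contained in $J$ or in its complement.
The two orders agree on each of these two sets, which proves the claim.

By Lemma~\ref{lem:orientations}, the number $a(\Omega,s)$ is then the same for all orientations in which $s$ is a source.
The orientation $(s\Omega)^{\op}$ is one of them, so both sides of \eqref{eq:difference} vanish.
Thus $\ell_k$ is invariant under all reflections, and Lemma~\ref{lem:orientations} concludes the proof.
\end{proof}

\subsection{The \texorpdfstring{$m$}{m}-Cambrian lattices}

Let $W$ be an irreducible finite Coxeter group of rank $n\geq2$, and let $\Gamma$ be the tree underlying its Coxeter diagram.
We identify a standard Coxeter element $c$ with the orientation of $\Gamma$ in which $s\to t$ when $s$ precedes $t$ in $c$.
The reflection at a source $s$ gives $scs$, and the opposite orientation is $c^{-1}$.

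Let $\Delta$ be the lift of the longest element to the positive Artin monoid.
Let $\psi$ be the involution of the generators defined by $s\Delta^m=\Delta^m\psi(s)$.
Let $\mathsf Q_c$ be a reduced word for $c$ followed by the $c$-sorting word of $\Delta^m$, that is, the leftmost word for $\Delta^m$ that can be extracted from $ccc\cdots$.
A \emph{facet} is a set of $n$ positions of $\mathsf Q_c$ whose complement is a word for $\Delta^m$.
An \emph{increasing flip} goes from one facet to another by replacing a position with a later one.
The \emph{$m$-Cambrian lattice} $\Camb^{(m)}(W,c)$ is the set of facets with the order generated by increasing flips \cite{cataland}.
For $m=1$, it is the Cambrian lattice of \cite{reading}.
Exchanging adjacent commuting letters of $\mathsf Q_c$ does not affect it, and we consider words up to such exchanges.

We use the following results of Stump, Thomas and Williams \cite{cataland}. For $m=1$, the first one comes from \cite{cls}.
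\begin{itemize}
\item[(C1)] If $s$ is a source of $c$, then $\mathsf Q_c$ can be written with first letter $s$. Deleting this letter and appending $\psi(s)$ gives $\mathsf Q_{scs}$. Moreover, the word $\psi(\mathsf Q_c)$ read backwards is $\mathsf Q_{c^{-1}}$.
\item[(C2)] The poset $\Camb^{(m)}(W,c)$ is a lattice, isomorphic to the set of $c$-sortable left divisors of $\Delta^m$ ordered by left divisibility.
If $s$ is a source of $c$, the facets that avoid the first occurrence of $s$ correspond to the elements above $s$.
The other facets correspond to the elements below the sortable element $\Delta_{\langle s\rangle}^m$, where $\Delta_{\langle s\rangle}$ is the analogue of $\Delta$ for the generators other than $s$.
\end{itemize}

\begin{proposition}\label{prop:cambrian}
The lattices $\Camb^{(m)}(W,c)$ form a reflecting family.
\end{proposition}

\begin{proof}
For a source $s$, let $A_c(s)$ be the set of facets containing the first occurrence of $s$.
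By (C2), it is a principal ideal whose complement is a principal filter, so it is a prime ideal.
For a sink $s$, let $B_c(s)$ be the set of facets containing the last occurrence of $\psi(s)$.
The element $\Delta^m$ is fixed by $\psi$ and by the reversal of words.
The last assertion of (C1) therefore gives (R1), and it also shows that $B_c(s)$ is a prime filter.

For a source $s$, let $\varphi_s$ move the first position to the end as in (C1). This is the shift operator of \cite{cataland}, see also \cite{cfh}.
It is a bijection on facets, since $sx=\Delta^m$ is equivalent to $x\psi(s)=\Delta^m$.
It maps $A_c(s)$ onto $B_{scs}(s)$.
These two sets and their complements are lower or upper sets, so the order on each of them is generated by the increasing flips within it.
Such flips do not exchange the moved position, so they keep their direction.
Finally, the first occurrence of any $t\neq s$ remains its first occurrence. This proves (R2).
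\end{proof}

\subsection{The posets of tilting modules}

Let $\Gamma$ be a Dynkin diagram of type $A$, $D$ or $E$ with $n\geq2$ vertices.
We consider finite-dimensional representations of an orientation $\Omega$ over a fixed field, and we refer to \cite{ass,thomas} for the standard facts used below.
A \emph{tilting module} is a direct sum $T$ of $n$ pairwise nonisomorphic indecomposables such that $\Ext^1(T,T)=0$, taken up to isomorphism.
Their poset $L_\Omega$ is defined by $T\leq T'$ if $\Ext^1(T',T)=0$.
Let $\Fac T$ be the class of quotients of direct sums of copies of $T$.
The map $T\mapsto\Fac T$ identifies $L_\Omega$ with the interval of the lattice of torsion classes formed by those that contain all injectives. In particular, $L_\Omega$ is a lattice.

\begin{proposition}\label{prop:tilting}
The posets of tilting modules form a reflecting family.
\end{proposition}

\begin{proof}
Let $S_s$ be the simple representation at $s$.
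For a source $s$ (resp.\ a sink $s$), let $A_\Omega(s)$ (resp.\ $B_\Omega(s)$) be the set of tilting modules with $S_s$ as a summand.
The duality of vector spaces gives the anti-isomorphism of (R1).

If $s$ is a sink, then $S_s$ is projective, so it is a summand of $T$ exactly when it lies in $\Fac T$.
The torsion classes containing $S_s$ form an upper set closed under intersections.
The others are those contained in the torsion class $\{M:\Hom(M,S_s)=0\}$, so they are closed under joins.
Moreover, $B_\Omega(s)$ contains the sum of the indecomposable projectives but not that of the indecomposable injectives.
Hence $B_\Omega(s)$ is a prime filter. By duality, the sets $A_\Omega(s)$ are prime ideals.

It remains to check (R2), for which we follow the decomposition of \cite{ladkani1}. Let $s$ be a source.
The reflection functor at $s$ is an equivalence between the representations of $\Omega$ and of $s\Omega$ that have no summand $S_s$.
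It preserves the Euler form, hence the dimension of $\Ext^1$.
It thus gives an isomorphism between the complements of $A_\Omega(s)$ and $B_{s\Omega}(s)$.

For any representation $M$ of $\Omega$, the spaces $\Hom(S_s,M)$ and $\Ext^1(S_s,M)$ are the kernel and the cokernel of $M_s\to\bigoplus_{s\to j}M_j$.
Let $\mathcal W$ be the category of representations for which this map is bijective.
Since $S_s$ is simple and injective, the elements of $A_\Omega(s)$ are the modules $S_s\oplus T'$, where $T'\in\mathcal W$ is a sum of $n-1$ nonisomorphic indecomposables with $\Ext^1(T',T')=0$.
The category $\mathcal W$ is closed under extensions, and restriction is an exact equivalence from $\mathcal W$ to the representations of $\Omega\setminus s$.
So $A_\Omega(s)$ is isomorphic to the poset of tilting modules of $\Omega\setminus s$. Dually, so is $B_{s\Omega}(s)$.

These isomorphisms define $\varphi_s$.
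If $t$ is another source, it is not adjacent to $s$, so $S_t$ lies in the domain of each functor above and is sent to $S_t$.
Hence $\varphi_s$ maps $A_\Omega(t)$ onto $A_{s\Omega}(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cambrian}]
There is nothing to prove in rank $1$.
For a connected diagram of rank at least $2$, apply Proposition~\ref{prop:reflecting} to the families of Propositions~\ref{prop:cambrian} and~\ref{prop:tilting}.
For a reducible group, the lattice is the product of the lattices of the components, and we conclude with \eqref{eq:product}.
\end{proof}

The poset of tilting modules of the linearly oriented quiver of type $A_n$ is the Tamari lattice of size $n$ \cite{thomas}.
The formulas of \cite{cheneviere} therefore hold for every orientation of $A_n$, as was expected there.

\appendix

\section{Table}

The table lists the numbers $\ell_k$ for some of the graphs of Example~\ref{ex:multi}. Each row is valid for all framings.

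\begin{center}
\begin{tabular}{c|ccccc|c}
$(m_1,\dots,m_n)$ & $\ell_0$ & $\ell_1$ & $\ell_2$ & $\ell_3$ & $\ell_4$ & Total\\ \hline
$(1,1,1)$ & 6 & 6 & 4 & & & 16\\
$(2,1,1)$ & 12 & 15 & 12 & 3 & & 42\\
$(1,2,1)$ & 12 & 15 & 12 & 6 & & 45\\
$(1,1,1,1)$ & 24 & 36 & 32 & 12 & & 104\\
$(2,2,2)$ & 90 & 180 & 168 & 72 & 24 & 534\\
$(1,1,1,1,1)$ & 120 & 240 & 240 & 120 & 48 & 768
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{ass} I.~Assem, D.~Simson and A.~Skowroński.
\emph{Elements of the Representation Theory of Associative Algebras, Vol.~1}. Cambridge University Press, 2006.

\bibitem{bell-ceballos} M.~von Bell and C.~Ceballos.
Framing lattices and flow polytopes. \emph{Sém. Lothar. Combin.} 91B (2024), Art.~98. Full version: arXiv:2512.20575.

\bibitem{ceballos-cheneviere} C.~Ceballos and C.~Chenevière.
On linear intervals in the alt $\nu$-Tamari lattices. \emph{Combinatorial Theory} 4 (2024). arXiv:2305.02250.

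\bibitem{cls} C.~Ceballos, J.-P.~Labbé and C.~Stump.
Subword complexes, cluster complexes, and generalized multi-associahedra. \emph{J. Algebraic Combin.} 39 (2014), 17--51.

\bibitem{cheneviere} C.~Chenevière.
Linear intervals in the Tamari and the Dyck lattices and in the alt-Tamari posets. arXiv:2209.00418, 2022.

\bibitem{thesis} C.~Chenevière.
\emph{Enumerative study of intervals in lattices of Tamari type}. PhD thesis, Université de Strasbourg and Ruhr-Universität Bochum, 2023.

\bibitem{cfh} C.~Chenevière, W.~Fang and C.~Henriet.
A new definition for $m$-Cambrian lattices. arXiv:2504.13492, 2025.

\bibitem{dkk} V.~I.~Danilov, A.~V.~Karzanov and G.~A.~Koshevoy.
Coherent fans in the space of flows in framed graphs. \emph{DMTCS Proc.} AR (FPSAC 2012), 481--490.

\bibitem{la} H.~La.
On some posets and lattices with the same height. arXiv:2606.17274, 2026.

\bibitem{ladkani1} S.~Ladkani.
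Universal derived equivalences of posets of tilting modules. arXiv:0708.1287, 2007.

\bibitem{ladkani2} S.~Ladkani.
Universal derived equivalences of posets of cluster tilting objects. arXiv:0710.2860, 2007.

\bibitem{mms} K.~Mészáros, A.~H.~Morales and J.~Striker.
On flow polytopes, order polytopes, and certain faces of the alternating sign matrix polytope. \emph{Discrete Comput. Geom.} 62 (2019), 128--163.

\bibitem{reading} N.~Reading.
Cambrian lattices. \emph{Adv. Math.} 205 (2006), 313--353.

\bibitem{cataland} C.~Stump, H.~Thomas and N.~Williams.
Cataland: why the Fu\ss? \emph{Mem. Amer. Math. Soc.} 305 (2025). arXiv:1503.00710.

\bibitem{thomas} H.~Thomas.
The Tamari lattice as it arises in quiver representations. In \emph{Associahedra, Tamari Lattices and Related Structures}, Birkhäuser, 2012. arXiv:1110.3040.

\end{thebibliography}

\end{document}
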